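\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}

\title{A covering proof of the Gray--Truss theorem on\\ locally $2$-arc-transitive bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\epf}{\ $\Box$\par\vspace{.1in}}

\begin{document}
\maketitle

\begin{abstract}
Gray and Truss obtained continuum many countable locally $2$-arc-transitive bipartite graphs from partial orders in which copies of a bipartite graph are glued together along chains. Their main theorem asserts that these partial orders exist, are characterized by eight axioms, and give graphs with the required symmetry. We give a simpler proof. A single map is defined from a fixed model to an arbitrary one, by always choosing the first available endpoint. This map is a covering, and hence an isomorphism. Uniqueness and symmetry both follow, without back-and-forth.
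\end{abstract}

\section{Introduction}

A graph is \emph{locally $s$-arc-transitive} if the stabilizer of each vertex is transitive on the non-backtracking walks of length $s$ which start there. For finite graphs, conditions of this kind have been studied since Tutte \cite{Tutte}, largely by means of finite group theory. For infinite graphs, partial orders are a useful source of examples. A bipartite graph is a partial order with two levels, and its Dedekind--MacNeille completion may have a rich structure between them. Warren's work \cite{Warren} on cycle-free partial orders provides locally $2$-arc-transitive graphs for which this structure is tree-like.

Gray and Truss \cite{GT} extended these examples by allowing cycles, confined to copies of a given bipartite graph $\Delta$. Their main theorem \cite[Theorem 3.16]{GT} is restated below as Theorem \ref{main}. Its original proof, the only one we know of, uses two classes of `approximations' equipped with level functions. Uniqueness is proved by back-and-forth, with four kinds of extension, and one must show that each extension is again an isomorphism between convex approximations. The argument then has to be adapted to give homogeneity.

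Our proof has no partial isomorphisms to maintain. We define a map in one direction by a fixed rule, without asking during the construction whether it is injective or surjective. The axiom about cycles is used just once, at the end. Homogeneity comes from the freedom in the first step of the rule.

The ingredients have precedents. That a `first available' rule can force surjectivity goes back to Cantor's characterization of the rationals; see the discussion of `forth' in \cite{Cameron}. Cameron, Praeger and Wormald \cite{CPW} glued copies of $\Delta$ along a tree to obtain universal covering digraphs. Coverings of posets are standard (see for instance \cite{BM}), and Chen \cite[Chapter 3]{Chen} studies them for diamond-free partial orders. We know that thesis only from its abstract, and claim no novelty for the lifting of walks in Lemma \ref{iso}. Our model is a variant of the one in \cite{GT}. The main new step is Lemma \ref{cover}, which shows that Cantor's rule produces a covering. No result of \cite{GT} is assumed.

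Section 2 contains the definitions and a lemma on completions, and the theorem is proved in Section 3. Section 4 is independent of that proof. For completeness, it gives a condensed proof of the companion result on digraphs, \cite[Theorem 3.15]{GT}.

\section{Definitions and plan of the proof}

\subsection{Terminology and background}

In a poset we write $p\prec q$ if $p<q$ with nothing in between. Then $p,q$ form a \emph{consecutive pair}, $q$ is an \emph{upper cover} of $p$, and $p$ is a \emph{lower cover} of $q$. We put $p^\uparrow=\{q:q\ge p\}$ and $p^\downarrow=\{q:q\le p\}$. A poset is \emph{diamond-free} if all its intervals are chains. We call it a \emph{conditional lattice} if pairs which are bounded below have meets and pairs which are bounded above have joins.

A \emph{walk} is a finite sequence in which successive terms are comparable, and its \emph{segments} are the closed intervals between successive terms. A poset is \emph{connected} if any two points are joined by a walk. A \emph{cycle} in a diamond-free poset is a closed walk of length at least $4$ which changes direction at every term, and whose segments are disjoint except that neighbouring ones share their common endpoint. It is \emph{alternating} if its segments are consecutive pairs.

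We write $M^D$ for the Dedekind--MacNeille completion of a poset $M$, with no top or bottom adjoined. The meets and joins in $M^D$ of incomparable pairs from $M$ are the \emph{upward} and \emph{downward ramification points} of $M$. They form the set $\mathrm{Ram}(M)$, and $M^+=M\cup\mathrm{Ram}(M)$. If intervals $[a,b]$ and $[c,d]$ of a conditional lattice overlap in its completion, they do so in $[a\vee c,b\wedge d]$, so it does not matter where overlaps of segments are tested.

A subset $M$ of a poset $Q$ is \emph{dense} if whenever $u\not\le w$ in $Q$, some point of $M$ is below $u$ but not $w$, and some point of $M$ is above $w$ but not $u$. We use the standard facts that $M$ is dense in $M^D$, and that if $M$ is dense in $Q$ and bounds each point of $Q$ on both sides, then $Q$ embeds in $M^D$ over $M$, preserving existing meets and joins \cite[Chapter 7]{DP}.

A bipartite graph with a chosen lower part is regarded as a $2$-level poset. It is \emph{$3$-$CS$-homogeneous} if its automorphism group, as a poset, is transitive on the ordered triples $(x,y,y')$ with $x<y,y'$ and $y\ne y'$, which we call \emph{Vs}, and also on the dual triples. This implies local $2$-arc-transitivity. The converse holds for connected graphs with all valencies at least $2$: vertex stabilizers are then transitive on neighbours, so by connectedness the group is transitive on edges, and hence on Vs and on their duals.

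\subsection{A lemma on completions}

\begin{lemma}\label{plus}
Let $Q$ be a connected diamond-free conditional lattice in which each point lies between a minimal and a maximal point, and let $M$ be the set of minimal and maximal points. Suppose that

(i) each point outside $M$ has two upper covers or two lower covers;

(ii) if $a<b$, some point of $(a,b]$ has two lower covers and some point of $[a,b)$ has two upper covers.

\noindent Then $Q=M^+$, and $M$ is connected.
\end{lemma}

\pf Suppose that $u\not\le w$, but every minimal point below $u$ is below $w$. Then $a=u\wedge w$ exists, and some $v\in(a,u]$ has two lower covers. Let $c$ be either of them, and let $x\le c$ be minimal. Then $a$ and $c$ lie in the chain $[x,v]$, so $a\le c$. Thus the chain $[a,v]$ contains both covers, which is absurd. With the dual argument, this shows that $M$ is dense, so $M^+\subseteq Q\subseteq M^D$.

If $z$ has distinct upper covers $c,c'$, take maximal points $y\ge c$ and $y'\ge c'$. Then $z=y\wedge y'$, since otherwise the chain $[z,y\wedge y']$ would contain $c$ and $c'$. By this, its dual and (i), $Q=M^+$.

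Given a walk $p_0,\ldots,p_n$ between points of $M$, take minimal $x_i\le p_i$ and maximal $y_i\ge p_i,p_{i+1}$. Then $p_0,x_0,y_0,x_1,\ldots,x_n,p_n$ is a walk in $M$.\epf

\subsection{Plan of the proof}

We first build one model $W$ of the axioms out of chains and copies of $\Delta$. Given any model $P$, we map these pieces into $P$ in the order in which they were created. The resulting map $\phi$ is shown to be a \emph{covering}, meaning that for every $w\in W$ it restricts to isomorphisms $w^\uparrow\to\phi(w)^\uparrow$ and $w^\downarrow\to\phi(w)^\downarrow$. Since the cycles of $P$ lift to cycles, it is then an isomorphism.

\section{Completions with discrete chain intervals}

\subsection{The axioms and the theorem}

Let $\cal Z$ be $\mathbb{Z}^\alpha$ or $\mathbb{Q}.\mathbb{Z}^\alpha$ for a countable ordinal $\alpha\ge1$, or $\mathbb{Q}.2$. Here $\mathbb{Z}^\alpha$ is the ordinal power with finite supports, and $\mathbb{Q}.C$ means $\mathbb Q$ copies of $C$. Put $L=1+{\cal Z}+1$. The first two orders are ordered groups with a least positive element. From this, and by inspection for $\mathbb{Q}.2$, we have:

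\begin{quote}
(L) The points of $L$ which belong to consecutive pairs are exactly those of $\cal Z$. Every interval $[a,b]$ with $a<b$ contains such a pair, and $\mathrm{Aut}(L)$ is transitive on these pairs.
\end{quote}

\noindent Cutting between the points of a consecutive pair therefore gives $L=L^-+L^+$, where the order-types of $L^-$ and $L^+$ do not depend on the pair.

Let $\Delta$ be a countable connected locally $2$-arc-transitive bipartite graph with $\Delta^D=\Delta$. As is implicit in \cite{GT}, where the vertices of $\Delta$ are treated as ramification points, all valencies are at least $2$. A \emph{copy} of $\Delta$ in a poset is a subposet isomorphic to $\Delta$ whose edges are consecutive pairs, and a \emph{block} is a maximal copy. The axioms in \cite{GT} say `copy' where we say `block'. Whenever their (P5) holds literally, all copies are maximal and the two versions agree. Maximality has to be understood when $\Delta$ contains a proper copy of itself.

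The axioms concern a countably infinite connected poset $P$ whose sets $X$ and $Y$ of minimal and maximal points are disjoint. We put $M=X\cup Y$ and $Z=P\setminus M$.

\vspace{.05in}

(P1) $Z=\mathrm{Ram}(M)$. If ${\cal Z}=\mathbb{Q}.2$, no point is both an upward and a downward ramification point of $Z$.

(P2) All cycles of $Z$ are alternating.

(P3) Each cycle of $Z$ is contained in a block.

(P4) A point of $Z$ which has an upper cover lies in a block with all its upper covers, and dually.

(P5) Each consecutive pair lies in exactly one block.

(P6) Each point of $Z$ lies between a point of $X$ and a point of $Y$.

(P7) If $x\in X$, $y\in Y$ and $x<y$, then $[x,y]\cong L$.

(P8) For such $x$ and $y$, the only point of $Y$ above all of $(x,y)$ is $y$, and dually.

\begin{theorem}[Gray and Truss]\label{main}
For all $\Delta$ and $\cal Z$ as above there is a poset $P$ satisfying (P1)--(P8), and it is unique up to isomorphism. The $2$-level poset $M$ is countable, connected and $3$-$CS$-homogeneous, and it determines $\Delta$ and $\cal Z$ up to isomorphism.
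\end{theorem}

\subsection{Existence}

We construct posets $W_0\subset W_1\subset\cdots$, each partitioned into chains called \emph{threads}. Let $W_0$ be a single thread of type $L$. To form $W_{n+1}$, take a consecutive pair $p\prec q$ of some thread which has not been used before, and adjoin
\begin{itemize}
\item a copy $B_n$ of $\Delta$ having $p\prec q$ as an edge, its other vertices being new;
\item for each new upper vertex $v$ of $B_n$, a new thread of type $L^+$ with least point $v$;
\item for each new lower vertex $v$ of $B_n$, a new thread of type $L^-$ with greatest point $v$.
\end{itemize}
The order is generated by those of the threads and the $B_i$. Each step creates only countably many pairs, so we can arrange that every pair is eventually used. Let $W=\bigcup W_n$.

\begin{lemma}\label{exist}
$W$ satisfies (P1)--(P8), and its blocks are the $B_n$.
\end{lemma}

\pf Call a poset \emph{good} if it is a diamond-free conditional lattice, each of whose cycles lies in some $B_i$. Goodness passes to convex subsets, and to unions of increasing sequences in which each term is convex in the next, since convex inclusions preserve intervals, meets and joins.

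It is also preserved by gluing two posets $C,C'$ at a single point $c$. Indeed all comparabilities between them pass through $c$. So both are convex, an interval from one to the other consists of two chains joined at $c$, and a cycle, which cannot visit $c$ twice, stays on one side. Meets of pairs on one side are unchanged. If $u\in C$ and $u'\in C'$ have a common lower bound, then $c$ is below one of them, say $u'$, and $u\wedge u'=u\wedge c$. Joins are dual.

We show by induction that $W_n$ is good, and that each unused pair $p\prec q$ is a \emph{bridge}. This means that $W_n$ splits into sets $A\ni p$ and $A'\ni q$ between which the only comparabilities are of the form $u\le p<q\le u'$. Both statements are clear for $W_0$. If $p\prec q$ is the pair used next, then $W_{n+1}$ is obtained from $B_n$ by gluing on $A$ at $p$, $A'$ at $q$, and a thread at each other vertex. So $W_{n+1}$ is good, and $W_n$, $B_n$ and the new threads are convex subposets of it. Pairs in new threads are bridges. Any other old bridge has $p$ and $q$ on the same side, and remains a bridge when the new points are put on that side.

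Thus $W$ is good, and it is clearly countable and connected. Minimal and maximal points remain so at later stages, and (P6) holds at each stage. A maximal interval $[x,y]$ of $W_{n+1}$ not contained in $W_n$ has the form $[x,u]+[v,y]$ for an edge $u\prec v$ of $B_n$. Here $[x,u]$ is either a new thread, or the lower half of an old maximal interval cut at $p\prec q$. By induction it has type $L^-$, and likewise $[v,y]$ has type $L^+$. This proves (P7).

Since every pair is used, the consecutive pairs of $W$ are exactly the edges of the $B_n$. A point is a lower vertex of at most one $B_n$: this must be the one with which it was created if it is the top of its thread, and otherwise the one attached to it and its successor in the thread. The dual also holds. As $\Delta$ is connected, every copy of $\Delta$ therefore lies in a unique $B_n$. So the $B_n$ are the blocks, and (P2)--(P5) follow.

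By (L) and the condition on valencies, Lemma \ref{plus} gives $W=M^+$. If $z$ has no upper cover, any ascent from $z$ begins along its thread, so $z$ is not the meet of two incomparable points; and dually. By (P7), points of $M$ have no covers, and if ${\cal Z}=\mathbb{Q}.2$ no point has covers of both kinds. This proves (P1). Finally, if a maximal point $y'\ne y$ were above $(x,y)$, then $y\wedge y'$ would be a greatest point of $(x,y)\cong{\cal Z}$. This and its dual give (P8).\epf

\subsection{Uniqueness and homogeneity}

Let $P$ be any model of the axioms. It is diamond-free by (P6) and (P7). By (P4) and (P5), a block contains all the upper covers of each of its lower vertices, and dually. The first half of the next proof is the argument of \cite[Lemma 3.7]{GT}.

\begin{lemma}\label{fork}
If $u,u'\in P$ are incomparable and have a common lower bound, then $u\wedge u'$ exists, lies in $Z$, and has distinct upper covers $c\le u$ and $c'\le u'$. The dual also holds.
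\end{lemma}

\pf Take a minimal point $x\le u,u'$ and maximal points $y\ge u$, $y'\ge u'$. By diamond-freeness $u\not\le y'$, so $y\ne y'$, and $m=y\wedge y'$ lies in $Z$ by (P1). Both $m$ and $u$ are in the chain $[x,y]$, so $m<u$. Similarly $m<u'$, and hence $m=u\wedge u'$.

It remains to see that $m$ has a successor in $[x,y]$, and likewise in $[x,y']$. If not, then ${\cal Z}=\mathbb{Q}.2$ and $m$ has a lower cover. By (P5) it has two, and it is their join. It is also the meet of a point of $(m,y)$ and a point of $(m,y')$, contrary to (P1).\epf

Fix enumerations of the sets $X$ and $Y$ of $P$. We define $\phi:W\to P$ so that each thread is mapped isomorphically onto an interval, and each block isomorphically onto a block. Begin with any isomorphism from $W_0$ onto a maximal interval of $P$. When $B_n$ is attached along $p\prec q$, continue as follows.
\begin{enumerate}
\item Extend $\phi$ from $\{p,q\}$ to any isomorphism from $B_n$ onto the block containing $\phi(p)\prec\phi(q)$.
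\item For each new upper vertex $v$ of $B_n$, map its thread isomorphically onto $[\phi(v),y]$, where $y$ is the \emph{first} member of $Y$ above $\phi(v)$. Treat new lower vertices dually.
\end{enumerate}
Step 1 is possible because $\Delta$ is edge-transitive. In step 2, $\phi(v)$ is the upper point of a consecutive pair, so $[\phi(v),y]\cong L^+$ by (P6) and (P7). Note that $\phi$ takes maximal points to maximal points, and dually.

\begin{lemma}\label{cover}
The map $\phi$ is a covering.
\end{lemma}

\pf An interval of $W$ is a concatenation of finitely many intervals of threads and edges of blocks. Since $P$ is diamond-free, $\phi$ maps it isomorphically onto an interval.

Fix $w\in W$. If $u,u'\ge w$ are incomparable, Lemma \ref{fork}, applied to $W$, gives distinct upper covers $c\le u$ and $c'\le u'$ of one point. These lie in one block, so $\phi(c)$ and $\phi(c')$ are again distinct upper covers of one point, and have no common upper bound. Hence $\phi(u)$ and $\phi(u')$ are incomparable. So $\phi$ embeds $w^\uparrow$ in $\phi(w)^\uparrow$. To see that it is onto, it is enough to show that the image contains each $y\in Y$ above $\phi(w)$.

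Suppose that $y$ is missed. We find points $w=v_0<v_1<\cdots$ with $\phi(v_i)\le y$. Given $v_i$, let $t_i\ge v_i$ be a maximal point created at the earliest possible stage. Then $\phi(t_i)\ne y$, so $m_i=\phi(t_i)\wedge y$ has distinct upper covers $c\le\phi(t_i)$ and $c'\le y$. The pair $m_i\prec c$ is the image of a pair $u\prec v$ in $[v_i,t_i]$. The block $B_n$ containing $u\prec v$ is mapped onto the block containing $m_i$, $c$ and $c'$. Let $v_{i+1}$ be its vertex with image $c'$.

We claim that $v_{i+1}$ is a new vertex of $B_n$. Otherwise it lies below a maximal point in $W_n$, so that $t_i\in W_n$. But then $v$, being different from the old upper vertex, is a new upper vertex and lies below no point of $W_n$. This contradicts $v\le t_i$.

It follows that $t_{i+1}$ is the top of the thread of $v_{i+1}$. By step 2, $\phi(t_{i+1})$ is the first member of $Y$ above $c'$, so it precedes $y$ in the enumeration. Also $m_{i+1}\ge c'>m_i$, so the points $\phi(t_i)$ are all different. Thus $y$ has infinitely many predecessors in the enumeration, which is impossible. The argument for $w^\downarrow$ is dual.\epf

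\begin{lemma}\label{iso}
The map $\phi$ is an isomorphism.
\end{lemma}

\pf If $p,p'\in P$ are comparable, then by Lemma \ref{cover} comparability is a bijection between the fibres $\phi^{-1}(p)$ and $\phi^{-1}(p')$. So each walk in $P$ lifts uniquely from any point over its first term, and induces a bijection between the fibres at its ends. As $P$ is connected, $\phi$ is onto. A finite chain lifts to a chain from any point over its least element, so a walk within a chain induces the same bijection as the single step between its ends.

We claim that every closed walk induces the identity. Take a shortest counterexample, and read it cyclically. No three successive terms form a chain, since the middle one could be deleted. So its length is at least $4$, the two neighbours of each term are incomparable, and it changes direction at every term. Segments which are not neighbours are disjoint, since inserting a common point into both would split the walk into two shorter closed walks.

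Replace each lower term by the meet of its neighbours, and then each upper term by the join of its neighbours. This only removes detours within chains, so at each step we still have a shortest counterexample. Neighbouring segments now share only an endpoint, and all terms lie in $Z$ by Lemma \ref{fork}. So we have a cycle of $Z$, which by (P3) lies in a block $B$. Any lift of its first edge is a consecutive pair of $W$, whose block is mapped isomorphically onto $B$. The whole cycle therefore lifts to a closed walk in that block, a contradiction.

Two points of $W$ with the same image are joined by a walk, which is a lift of a closed walk, so they are equal. Thus $\phi$ is a bijective covering, and so an isomorphism.\epf

\noindent{\bf Proof of Theorem \ref{main}}: Existence and uniqueness are Lemmas \ref{exist} and \ref{iso}. The poset $M$ is countable, and it is connected by Lemma \ref{plus}.

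For homogeneity, write $W_0=[s,t]$, and let $B_0$ be attached along $p\prec q$. Fix an upper cover $q'\ne q$ of $p$, and let $t'$ be the top of its thread. Given any V $(x,y,y')$ of $M$, let $c\le y$ and $c'\le y'$ be upper covers of $m=y\wedge y'$. By (L) we may begin $\phi$ by mapping $W_0$ onto $[x,y]$ with $(p,q)\mapsto(m,c)$. Since $\Delta$ is transitive on Vs, we may map $B_0$ so that $q'\mapsto c'$. If we list $y'$ first in $Y$, then $\phi$ takes $(s,t,t')$ to $(x,y,y')$. So every V is the image of one fixed triple under some isomorphism $W\to P$, and $\mathrm{Aut}(M)$ is transitive on Vs. With the dual argument, $M$ is $3$-$CS$-homogeneous.

Finally, $M$ determines $P=M^+$, and hence $\cal Z$ by (P7). It also determines $\Delta$, since the edge sets of blocks are the classes of the equivalence relation on consecutive pairs generated by having the same lower point or the same upper point.\epf

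As observed in \cite{GT}, we may take for $\Delta$ the incidence graph of the projective plane over any countable field. There are $2^{\aleph_0}$ such fields up to isomorphism, and the plane determines the field \cite[Chapter 6]{VY}.

\begin{corollary}
For each $\cal Z$ as above there are $2^{\aleph_0}$ isomorphism types of countable connected $3$-$CS$-homogeneous $2$-level posets $M$ for which the maximal intervals of $M^+$ have type $1+{\cal Z}+1$.
\end{corollary}

\section{The correspondence with digraphs, and conclusions}

\subsection{Intervals of type $1+\mathbb{Z}+1$}

We identify a poset whose intervals are finite with its Hasse digraph, arcs pointing downwards. A digraph is \emph{highly arc-transitive} if its automorphism group is transitive on the directed $s$-arcs for each $s$. A \emph{Y-configuration} consists of two two-way infinite directed paths which agree from some vertex onwards and are otherwise disjoint. Consider the following conditions on a digraph $D$, where each vertex counts as its own descendant and ancestor.

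\vspace{.05in}

(i) The descendants of each vertex induce a tree, as do its ancestors, and all in- and out-degrees lie between $2$ and $\aleph_0$.

(ii) The common descendants of two vertices, if there are any, are the descendants of a single vertex.

(iii) Every isomorphism between Y-configurations extends to an automorphism, and dually.

\begin{theorem}[Gray and Truss]
If $D$ is connected and highly arc-transitive and satisfies (i)--(iii), then $D\cong M^+\setminus M$ for some countable connected $3$-$CS$-homogeneous $2$-level poset $M$.

Conversely, let $M$ be a countable connected locally $2$-arc-transitive bipartite graph such that the maximal intervals of $M^D$ have type $1+\mathbb{Z}+1$. Then $M^+\setminus M$ is connected and highly arc-transitive, and satisfies (i) and (ii). If it is locally finite, it also satisfies (iii).
\end{theorem}

\pf We follow the outline of \cite{GT}, using Lemma \ref{plus} to identify the completion. By (i), $D$ is a countable poset whose intervals are finite chains, and by (ii) pairs bounded below have meets. Call two infinite descending paths equivalent if they share a tail. Form $E$ by adjoining a minimal point below each class, and maximal points dually. Any two vertices in an interval of $E$ lie in an interval of $D$, so $E$ is diamond-free.

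Let $a,b\in E$ be incomparable and bounded below. Each common lower bound is below one in $D$; fix such an $s\in D$. The chain $[s,a]\cap[s,b]$ is finite, as $a\ne b$, and so has a greatest point $m\in D$. If $t\in D$ is another common lower bound, choose $a'\le a$ and $b'\le b$ in $D$ above both $m$ and $t$. Then $t\le a'\wedge b'=m$. So $m=a\wedge b$. Joins exist and lie in $D$ by the dual argument, with $m\wedge t$ in the role of $a'\wedge b'$.

Each V of new points thus spans a Y-configuration. By (iii), $\mathrm{Aut}(D)$ is transitive on these Vs, and on their duals. Start with a countable set of new points containing one above and one below each vertex. Alternately enlarge a countable subgroup of $\mathrm{Aut}(D)$ to witness this transitivity on the current set, and close the set under the subgroup. After $\omega$ steps we have a countable $3$-$CS$-homogeneous $M$. By Lemma \ref{plus}, $M$ is connected and $M^+=D\cup M$.

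For the converse put $D=M^D\setminus M$. If $a\prec b$ in $D$, density gives a maximal point $y'$ above $a$ but not $b$, and then $a=y\wedge y'$ for any maximal $y\ge b$. So $M^D=M^+$ is countable, and each vertex of $D$ has at least two upper covers, and dually. Now diamond-freeness gives (i), and completeness gives (ii). All valencies in $M$ are at least $2$, so $M$ is $3$-$CS$-homogeneous. In particular $y\wedge y'\in D$ for every V $(x,y,y')$. Hence the vertices of $D$ above a given minimal point form a connected set, and dually. These sets overlap for adjacent points of $M$, so $D$ is connected.

A finite truncation of a Y-configuration lies between the points of some V $(x,y,y')$, with branch vertex $y\wedge y'$. So the restriction to such a truncation of any isomorphism between Y-configurations extends to an automorphism. This gives high arc-transitivity, since every finite directed path is an arm of a truncation. If $D$ is locally finite, the extensions for longer and longer truncations have only finitely many restrictions to each ball about the branch vertex. K\"onig's lemma then gives an automorphism extending the whole isomorphism. With the dual argument, this proves (iii).\epf

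\subsection{Conclusions}

The proof of Theorem \ref{main} separates the two reasons for uniqueness. Countability of $X$ and $Y$ makes $\phi$ a covering, and (P3) makes that covering trivial. Since (P2) and (P3) are not used for $P$ before Lemma \ref{iso}, the model $W$ covers every poset satisfying the other six axioms. This parallels the universal covering property of the digraphs in \cite{CPW}.

\end{document}
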